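\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\supp}{\textup{supp}}

\begin{document}
\title{A short proof of the convergence of \\ simultaneous Gaussian quadrature \\ for Angelesco systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Lubinsky and Van Assche: for an Angelesco system on two intervals, the part of the
simultaneous Gaussian quadrature rule with positive weights converges to the integral over the support of the equilibrium measure.
The original proof rests on Totik's theorem on approximation by weighted polynomials. Ours replaces it by a count of sign changes,
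one orthogonality relation and an integration by parts. We also give brief derivations of their results on the alternating
weights and on intervals of equal length.
\end{abstract}

\section{Introduction}

\subsection{Simultaneous Gaussian quadrature}

Suppose that one function $f$ has to be integrated with respect to two measures $\mu_1$ and $\mu_2$. A simultaneous quadrature rule
does this with one set of nodes and two sets of weights. The idea is due to Angelesco \cite{Angel} and Borges \cite{Borges};
see also \cite{FIL} and \cite[Chapter 4, \S 3.5]{NikiSor}. We consider the setting of Lubinsky and Van Assche \cite{LVA},
in which $\mu_i$ is a finite positive measure on $[a_i,b_i]$ and
\[   a_1 < b_1 \leq a_2 < b_2 . \]
As in \cite[\S 2.2]{LVA}, we assume that $\mu_i'>0$ almost everywhere on $[a_i,b_i]$. The intervals may touch and the measures may have
singular parts. We write $\|\mu_i\|$ for the total mass and $\mathbb{P}_m$ for the polynomials of degree at most $m$.

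\subsection{Multiple orthogonal polynomials}

Let $P_{n,n}$ be the monic polynomial of degree $2n$ which is orthogonal to $\mathbb{P}_{n-1}$ for both measures.
It has $n$ simple zeros inside each interval \cite[Chapter 4, Prop.~3.3]{NikiSor},
\[   a_1 < x_1 < \cdots < x_n < b_1 \leq a_2 < x_{n+1} < \cdots < x_{2n} < b_2 . \]
We factor it as $P_{n,n}=(-1)^np_nq_n$, with
\[   p_n(x) = \prod_{k=1}^n (x-x_k), \qquad q_n(x) = \prod_{k=n+1}^{2n} (x_k-x), \]
so that $q_n>0$ on $[a_1,b_1]$ and $p_n>0$ on $[a_2,b_2]$. Let $\lambda_k^{(i)}$ be the weights of the interpolatory rule for $\mu_i$
with these $2n$ nodes. The dependence of the nodes and weights on $n$ is left out of the notation. Division by $P_{n,n}$ shows that
\begin{equation}  \label{exact}
   \sum_{k=1}^{2n} \lambda_k^{(i)} P(x_k) = \int P\, d\mu_i, \qquad P \in \mathbb{P}_{3n-1}, \quad i=1,2.
\end{equation}
The reflection $x \mapsto -x$ interchanges the roles of the two measures, so it is enough to study the first rule.

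\subsection{Known results}

Gonchar and Rakhmanov \cite{GonRakh} showed that the limit distribution of $x_1,\ldots,x_n$ solves a vector equilibrium problem.
Its support is an interval $[a_1,b^*]$, which can be shorter than $[a_1,b_1]$. The main convergence theorem of Lubinsky and Van Assche
\cite[Thm.~3.1]{LVA} says that
\[   \lim_{n \to \infty} \sum_{k=1}^n \lambda_k^{(1)} f(x_k) = \int_{[a_1,b^*]} f\, d\mu_1 \]
for every continuous $f$ on $[a_1,b_1]$ with $f(b^*)=0$. We know of no proof other than theirs. It finds the
Mhaskar-Rakhmanov-Saff numbers of the varying weights $q_n$, approximates $f$ by weighted polynomials $R_nq_n$ using Totik's theorem
\cite[Thm.~8.3]{Totik}, and bounds the sum of the weights by Poss\'e's inequalities for $1/q_n$.

We use none of these tools and none of the results proved in \cite{LVA}. We keep only the classical asymptotics of
Section~\ref{sec:pot}, on which \cite{LVA} also relies. The complete proof consists of Section~\ref{sec:two} and the few lines after
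Theorem~\ref{thm:main}. It covers two points that are left implicit in \cite{LVA}: the value $f(a_1)$ is arbitrary, whereas
Totik's theorem is for functions vanishing at both endpoints, and no node can stay in $(b^*,b_1]$ away from $b^*$.

The method is classical. Stieltjes derived the convergence of Gaussian quadrature from the Chebyshev-Markov-Stieltjes separation theorem
(see \cite[\S 4]{WVA}), and counting sign changes is one of the proofs of that theorem in Szeg\H{o}'s book
\cite[\S\S 3.41--3.413]{Szego}. A similar count is used for Sobolev-type orthogonality in \cite{DPP}. Our observation is that the count
remains exact for the whole rule \eqref{exact}, although some of its weights are negative. The resulting inequalities are, apart from
strictness, the case $g=1$ of \cite[Thm.~2.1]{LVA}, where they serve to estimate the weights and the spacing of the nodes.
To locate the last node we adapt the familiar argument in which orthogonality is combined with the smallness of weighted polynomials
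off the equilibrium support; compare \cite[Prop.~3.1]{VAV}.

\section{Nodes and weights on the first interval}  \label{sec:two}

\subsection{Chebyshev-Markov-Stieltjes inequalities}

The error of the first rule is described by the function
\[   F(t) = \mu_1\bigl((-\infty,t]\bigr) - \sum_{k:\, x_k \leq t} \lambda_k^{(1)}, \qquad t \in \mathbb{R}, \]
in which all $2n$ nodes take part.

\begin{theorem}  \label{thm:sep}
For $1 \leq k \leq n$ one has $F(x_k) < 0 < F(x_{k+1}-)$, that is,
\begin{equation}  \label{sep}
   \mu_1\bigl([a_1,x_k]\bigr) < \lambda_1^{(1)} + \cdots + \lambda_k^{(1)} < \mu_1\bigl([a_1,x_{k+1})\bigr).
\end{equation}
In particular $\lambda_1^{(1)},\ldots,\lambda_n^{(1)}$ are positive and their sum is less than $\|\mu_1\|$.
\end{theorem}

\begin{proof}
The rule is exact for constants, so $F$ vanishes outside $[a_1,x_{2n})$. Integration by parts in \eqref{exact} then gives
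\begin{equation}  \label{Forth}
   \int F(t)R(t)\, dt = 0, \qquad R \in \mathbb{P}_{3n-2}.
\end{equation}
The function $F$ is positive on $(a_1,x_1)$, nondecreasing on $[x_k,x_{k+1})$ for $k \leq n$, and constant on $[x_k,x_{k+1})$ for $k>n$.
Hence it can change sign only at the $2n-1$ nodes $x_1,\ldots,x_{2n-1}$, and at most once in each of the $n$ gaps $(x_k,x_{k+1})$ with $k \leq n$.

Suppose that $F$ does not take both signs in one of these $n$ gaps. Then at most $3n-2$ points cut the real line into open intervals on each
of which $F \geq 0$ or $F \leq 0$. A polynomial $R \in \mathbb{P}_{3n-2}$ with simple zeros at the appropriate cut points satisfies
$FR \geq 0$ everywhere and $FR>0$ on $(a_1,x_1)$, which contradicts \eqref{Forth}. So $F$ takes both signs in each of these gaps, and its
monotonicity there gives \eqref{sep}. Comparing \eqref{sep} for consecutive $k$ gives the positivity.
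\end{proof}

\begin{corollary}  \label{cor:err}
Put $x_0=a_1$ and $\delta_n = \max_{1 \leq k \leq n} (x_k-x_{k-1})$. For $f \in C^1[a_1,b_1]$ one has
\begin{equation}  \label{err}
   \left| \sum_{k=1}^n \lambda_k^{(1)} f(x_k) - \int_{[a_1,x_n]} f\, d\mu_1 \right|
   \leq \|\mu_1\| \bigl( |f(x_n)| + \delta_n \|f'\|_\infty \bigr).
\end{equation}
\end{corollary}

\begin{proof}
The left hand side is the absolute value of
\[   \int_{[a_1,x_n]} f\, dF = f(x_n)F(x_n) - \int_{a_1}^{x_n} f'(t)F(t)\, dt . \]
By \eqref{sep}, $|F(x_n)| \leq \|\mu_1\|$. Furthermore $|F| \leq \mu_1([x_{k-1},x_k))$ on $[x_{k-1},x_k)$ for $1 \leq k \leq n$.
For $k=1$ this is the definition of $F$, and for $k \geq 2$ it holds because $F$ passes from negative to positive values while increasing by at most
this amount. Summing over $k$ gives $\int_{a_1}^{x_n} |F(t)|\, dt \leq \delta_n \|\mu_1\|$.
\end{proof}

\subsection{Potential theory}  \label{sec:pot}

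We recall the standard facts about Angelesco systems from \cite{GonRakh} and \cite[Chapter 5, \S 6]{NikiSor}, in the form in which they are
also quoted in \cite[\S 2.2]{LVA}. Write
\[   U(x;\nu) = \int \log \frac{1}{|x-y|}\, d\nu(y), \qquad I(\nu,\tau) = \int U(x;\nu)\, d\tau(x). \]
A unique pair of probability measures, $\nu_1$ on $[a_1,b_1]$ and $\nu_2$ on $[a_2,b_2]$, minimizes
$I(\nu_1,\nu_1)+I(\nu_1,\nu_2)+I(\nu_2,\nu_2)$. The supports are intervals $[a_1,b^*]$ and $[a^*,b_2]$. With
\[   U_i = U(\cdot\,;\nu_i), \qquad V_1 = 2U_1+U_2, \qquad V_2 = U_1+2U_2, \]
there are constants $\ell_1,\ell_2$ such that
\begin{equation}  \label{var}
   V_i = \ell_i \ \text{ on } \supp(\nu_i), \qquad V_i > \ell_i \ \text{ on } [a_i,b_i] \setminus \supp(\nu_i).
\end{equation}
As $n \to \infty$ one has the weak limits
\begin{equation}  \label{zeros}
   \frac1n \sum_{k=1}^n \delta_{x_k} \to \nu_1, \qquad \frac1n \sum_{k=n+1}^{2n} \delta_{x_k} \to \nu_2,
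\end{equation}
where $\delta_x$ is the unit mass at $x$, and the norms $h_{1,n} = \int p_n^2q_n\, d\mu_1$ and $h_{2,n} = \int p_nq_n^2\, d\mu_2$ satisfy
\begin{equation}  \label{norms}
   \lim_{n \to \infty} h_{i,n}^{1/n} = e^{-\ell_i}, \qquad i=1,2.
\end{equation}

We also need the principle of descent \cite[Thm.~I.6.8]{SaffTotik}. Let $W_n$ be polynomials with leading coefficient $\pm1$ and zeros in a
fixed compact interval, and suppose that the measures with mass $1/n$ at each zero of $W_n$ (counting multiplicity) converge weakly to $\tau$.
If $\xi_n \to \xi$, possibly along a subsequence, then along that subsequence
\begin{equation}  \label{descent}
   \limsup |W_n(\xi_n)|^{1/n} \leq e^{-U(\xi;\tau)}.
\end{equation}
This follows by truncating the logarithmic kernel at height $M$ and letting $M \to \infty$.

\subsection{The last node}

\begin{proposition}  \label{prop:last}
As $n \to \infty$ one has $x_n \to b^*$ and $\delta_n \to 0$.
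\end{proposition}

\begin{proof}
Move one zero of $p_n^2q_n$ from $x_n$ to $a_1$, which gives the polynomial
\[   W_n(x) = \frac{x-a_1}{x-x_n}\, p_n^2(x)q_n(x). \]
The difference $W_n-p_n^2q_n$ is $P_{n,n}$ times a polynomial of degree $n-1$, so $\int W_n\, d\mu_1 = h_{1,n}$.
But $W_n \leq 0$ on $[a_1,x_n]$, hence
\[   h_{1,n} \leq \|\mu_1\|\, W_n(\xi_n) \qquad \text{for some } \xi_n \in [x_n,b_1]. \]
By \eqref{zeros} the zeros of $W_n$ have limit distribution $2\nu_1+\nu_2$. If $\xi$ is a limit point of $(\xi_n)$, then \eqref{norms} and
\eqref{descent} give $e^{-\ell_1} \leq e^{-V_1(\xi)}$, and so $\xi \leq b^*$ by \eqref{var}. This proves $\limsup x_n \leq b^*$.

On the other hand, every nondegenerate subinterval of $[a_1,b^*]$ has positive $\nu_1$-measure, so by \eqref{zeros} it contains one of $x_1,\ldots,x_n$
for all large $n$. Applying this to a partition of $[a_1,b^*]$ into short intervals gives both assertions.
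\end{proof}

\section{Convergence results}

\subsection{The positive weights}

We can now prove the main theorem, which is \cite[Thm.~3.1]{LVA}.

\begin{theorem}  \label{thm:main}
If $f$ is continuous on $[a_1,b_1]$ and $f(b^*)=0$, then
\begin{equation}  \label{main}
   \lim_{n \to \infty} \sum_{k=1}^n \lambda_k^{(1)} f(x_k) = \int_{[a_1,b^*]} f\, d\mu_1 .
\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:sep}, the sums and the integral are linear functionals of norm at most $\|\mu_1\|$ on $C[a_1,b_1]$.
By the Weierstrass theorem we may therefore assume that $f$ is a polynomial with $f(b^*)=0$. Proposition~\ref{prop:last} shows that the
right hand side of \eqref{err} tends to zero. The integrals over $[a_1,x_n]$ and $[a_1,b^*]$ differ by at most
$\|\mu_1\|\, \|f'\|_\infty |x_n-b^*|$, which also tends to zero.
\end{proof}

The remaining results are complements and play no role in this proof. The first one is stated without proof in a remark following
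\cite[Thm.~3.1]{LVA}. We obtain it from a Hermite interpolation polynomial of the kind introduced by Markov and Stieltjes.

\begin{proposition}  \label{prop:rem}
If $\mu_1(\{b^*\})=0$, then \eqref{main} holds for every continuous $f$ on $[a_1,b_1]$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main} for $f-f(b^*)$, it suffices to prove that $s_n = \sum_{k=1}^n \lambda_k^{(1)}$ tends to $m=\mu_1([a_1,b^*])$.
From \eqref{sep} and $x_n \to b^*$ we get $\liminf s_n \geq m$. The inequality $\limsup s_n \leq m$ is clear if $b^*=b_1$, so let
$b^*<c<d<b_1$, and take $n$ so large that $x_n<c$.

Define $S \in \mathbb{P}_{3n-1}$ by $S(x_k)=1$, $S'(x_k)=0$ and $S(x_{n+k})=0$ for $1 \leq k \leq n$. Its derivative vanishes at $x_1,\ldots,x_n$ and, by
Rolle's theorem, in each gap $(x_k,x_{k+1})$ with $1 \leq k<2n$, $k \neq n$. These are $3n-2$ zeros, so they are simple and there are no others.
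It follows that $S$ decreases from $1$ to $0$ on $[x_n,x_{n+1}]$, that $x_1,\ldots,x_n$ are its only local maxima to the left of $x_{n+1}$,
and that $S \leq 1$ on $[a_1,b_1]$. Thus \eqref{exact} gives
\begin{equation}  \label{sn}
   s_n = \int S\, d\mu_1 \leq \mu_1([a_1,d]) + S(d)\|\mu_1\|.
\end{equation}
The zeros $\zeta$ of $S'$ stay away from $c$, and by interlacing they have limit distribution $2\nu_1+\nu_2$. Hence
\[   \frac1n \frac{S''(c)}{S'(c)} = \frac1n \sum_\zeta \frac{1}{c-\zeta} \to -V_1'(c). \]
Here $V_1'(c)>0$, because $V_1$ is convex on $[b^*,b_1)$ and $V_1(c)>V_1(b^*)$. Since $S''/S'$ decreases on $[c,x_{n+1}]$, there is a $\kappa>0$ such that
$S''/S' \leq -\kappa n$ on this interval for large $n$. So $|S'(t)| \leq e^{-\kappa n(d-c)} |S'(t-d+c)|$ on $[d,x_{n+1}]$, and integration gives
$S(d) \leq e^{-\kappa n(d-c)} S(c) \to 0$. Now let $n \to \infty$ and then $d \downarrow b^*$ in \eqref{sn}.
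\end{proof}

\subsection{The alternating weights}

The next result is \cite[Thm.~3.2]{LVA}. The proof uses the same two identities as the original one, arranged as a single two-sided estimate.

\begin{theorem}  \label{thm:alt}
Let $b_1<a_2$. If $n<k=k(n) \leq 2n$ and $x_k \to x \in [a^*,b_2]$, then
\[   \lim_{n \to \infty} |\lambda_k^{(1)}|^{1/n} = \exp\bigl( V_1(x)-\ell_1 \bigr). \]
\end{theorem}

\begin{proof}
Put $y=x_k$ and $L=b_2-a_1$. Two instances of \eqref{exact} are
\begin{align*}
   \lambda_k^{(1)} p_n^2(y) q_n'(y) &= \int \frac{p_n^2(t)q_n(t)}{t-y}\, d\mu_1(t), \\
   \lambda_k^{(2)} p_n(y) q_n'(y)^2 &= \int \frac{p_n(t)q_n^2(t)}{(t-y)^2}\, d\mu_2(t).
\end{align*}
The absolute value of the first integral lies between $h_{1,n}/L$ and $h_{1,n}/(a_2-b_1)$. The second integral is at least $h_{2,n}/L^2$, and
$0<\lambda_k^{(2)}<\|\mu_2\|$ by the reflected Theorem~\ref{thm:sep}, so it gives a lower bound for $|q_n'(y)|$. Together these yield
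\begin{equation}  \label{two}
   \frac{h_{1,n}}{L\, p_n^2(y)|q_n'(y)|} \leq |\lambda_k^{(1)}| \leq \frac{L \|\mu_2\|^{1/2}}{a_2-b_1}\, \frac{h_{1,n}}{h_{2,n}^{1/2}\, p_n(y)^{3/2}}.
\end{equation}
By \eqref{zeros} we have $p_n(y)^{1/n} \to e^{-U_1(x)}$. The $n$th root of the upper bound therefore tends to
$\exp(\frac32 U_1(x)+\frac12 \ell_2-\ell_1)$, which is $\exp(V_1(x)-\ell_1)$ since $\ell_2=V_2(x)$. For the lower bound, \eqref{descent} applied to
the polynomials $q_n(t)/(t-y)$ at $t=y$ gives $\limsup |q_n'(y)|^{1/n} \leq e^{-U_2(x)}$. So the lower limit of its $n$th root is at least the same number.
\end{proof}

\subsection{Intervals of equal length}

Finally we recover \cite[Thm.~3.3]{LVA}. The proof in \cite{LVA} goes through Theorem~\ref{thm:main}, but the upper bound in \eqref{two} is enough.

\begin{theorem}  \label{thm:equal}
Suppose that $b_1-a_1=b_2-a_2$ and $b_1<a_2$. If $f$ is continuous on both intervals, then
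\[   \lim_{n \to \infty} \sum_{k=1}^{2n} \lambda_k^{(i)} f(x_k) = \int f\, d\mu_i, \qquad i=1,2. \]
\end{theorem}

\begin{proof}
Reflection in the midpoint of the gap interchanges $\nu_1$ and $\nu_2$, by uniqueness. Hence $\ell_1=\ell_2=:\ell$ and $U_2(a^*)=U_1(b^*)>U_1(a^*)$, so that
$\ell=V_2(a^*)>3U_1(a^*)$. The upper bound in \eqref{two} is largest for $y=x_{n+1}$, and $x_{n+1} \to a^*$ by the reflected
Proposition~\ref{prop:last}. Therefore
\[   \limsup_{n \to \infty} \Bigl( \max_{n<k \leq 2n} |\lambda_k^{(1)}| \Bigr)^{1/n} \leq \exp \frac{3U_1(a^*)-\ell}{2} < 1 . \]
Together with Theorem~\ref{thm:sep}, this shows that $\sum_{k=1}^{2n} |\lambda_k^{(1)}|$ is bounded in $n$. Every polynomial is integrated exactly for large $n$,
and polynomials are dense in the continuous functions on $[a_1,b_1] \cup [a_2,b_2]$. So the first rule converges, and by reflection so does the second.
\end{proof}

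\section{Conclusion and future directions}

The convergence of the positive part of the rule has two separate causes. Exactness alone makes it behave like a Riemann-Stieltjes sum on
$[a_1,x_n]$, with the explicit error bound \eqref{err}. Potential theory is needed only to show that the mesh tends to zero and that $x_n$ tends to $b^*$.
We have nothing to add to the treatment of analytic functions in \cite[Thm.~3.4]{LVA}, which is a direct application of Cauchy's formula.

Estimates for $\delta_n$ and $|x_n-b^*|$ would turn \eqref{err} into a rate of convergence. It would also be natural to try the sign count
for more than two intervals, an extension proposed in \cite{LVA}, since it does not depend on the signs of the derivatives of $1/q_n$.

\end{document}
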